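# A short construction of coherent PEL eigenvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Hernandez's theorem on eigenvarieties for unramified PEL Shimura varieties, whose ordinary locus may be empty. The proof uses no overconvergent canonical subgroups, no perfectoid Shimura varieties and no classicality theorem.

## 1. Introduction

Let $p$ be any prime, including $2$. Fix a PEL datum unramified at $p$, without factors of type D, with group $G$. Let $K^p$ be a tame level, hyperspecial outside a finite set $S$, and let $I$ be an Iwahori subgroup at $p$. In §2 and §4 we recall the weight space $\mathcal W$, the algebra $\mathbb T=\mathbb T^{Sp}\otimes\mathcal A(p)$, the operator $U\in\mathcal A(p)$, and the space $S^\dagger_\kappa$ of overconvergent locally analytic cusp forms of level $K^pI$.

**Theorem** ([H, Theorem 1.1]). *Over a finite extension $L$ of $\mathbb Q_p$ there are a reduced rigid space $\mathcal E$, a locally finite map $w:\mathcal E\to\mathcal W$ and a homomorphism $\mathbb T\to\mathcal O(\mathcal E)$ such that:*

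* *(a) for every $\kappa\in\mathcal W(\mathbb C_p)$, the points of $w^{-1}(\kappa)$ correspond bijectively to the eigensystems of $\mathbb T$ in $S_\kappa^\dagger$ with $U\neq0$;*
* *(b) $\mathcal E$ and $\mathcal W$ are equidimensional of the same dimension;*
* *(c) the eigensystems of classical cusp forms of level $K^pI$ are Zariski dense in $\mathcal E$.*

The forms are cuspidal, as they are in the construction of [H, §9].

### Previous proofs

Andreatta–Iovita–Pilloni [AIP] proved the Siegel case, and Brasca [Br] the case of a nonempty ordinary locus. Hernandez's proof uses canonical filtrations, degree estimates, modified Hodge bundles, formal Banach sheaves and Hecke actions on complexes. For (c) it uses Jones's BGG resolution and Bijakowski's classicality theorem.

The most conceptual later proof I know is contained in Boxer–Pilloni's much more general theory [BP]. It uses the geometry of perfectoid Shimura varieties. It obtains classical points from local cohomology along the Bruhat strata, slope bounds and a BGG resolution.

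### What is new

Three short arguments replace these tools.

1. **A maximum principle** shows that one minor of the Hodge–Tate matrix is the Hasse invariant we need (§3).
2. **A geometric series** shows that cusp forms on a suitable domain form a tensor product, one factor being the functions on the torus (§5). Projectivity and specialization follow at once.
3. **An approximation argument** proves (c) (§7). A finite slope projector preserves classical forms, and classical forms of nearby weights approximate a basis of its image. No form is analytically continued, and no slope is estimated.

Several ideas are borrowed. Viewing forms as functions on a domain of frames is due to Pilloni and [AIP]. I recall the description by germs along the Igusa tower from Graham–Pilloni–Rodrigues Jacinto. Reading Hecke dynamics on Hodge–Tate periods is due to Scholze, Chojecki–Hansen–Johansson and [BP]. Hodge–Tate minors replace Hasse invariants in work of Scholze and Pilloni–Stroh. Section 5 recasts the mod $p$ dévissage of [AIP] as a homological perturbation. Passing to a power of $U$ comes from [H]. Section 7 extends to all weight directions an approximation idea that I recall from Hida and Kisin–Lai.

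I do not treat the Selmer group applications of [H] or its partially ramified variant. References are from memory.

## 2. Notation and quoted results

**Groups.** Let $\mathcal O_B$ be the order of the datum, $\Lambda$ its self-dual $\mathbb Z_p$-lattice, and $H$ the kernel of the similitude character $c:G\to\mathbb G_m$. Choose opposite Borel subgroups $TN$ and $T\bar N$ of $H$ over $\mathbb Z_p$ with
$$J:=I\cap H(\mathbb Z_p)=N(\mathbb Z_p)\,T(\mathbb Z_p)\,\bar N(p\mathbb Z_p).$$
Let $K(n)\subset G(\mathbb Z_p)$ be the principal congruence subgroup of level $p^n$. Let $\tilde T$ be the centralizer of $T$ in $G$. The map $c:\tilde T\to\mathbb G_m$ is smooth with connected kernel, so it is onto on $\mathbb Z_p$-points and on congruence subgroups.

Let $L/\mathbb Q_p$ be unramified of degree $f$, splitting the datum and containing the reflex field. The Hodge cocharacter gives a decomposition
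$$\Lambda\otimes\mathcal O_L=W\oplus W'$$
into $\tilde T$-stable Lagrangian $\mathcal O_B$-modules, where $W$ is $N$-stable and has the type of the Lie algebra of the universal abelian variety. Write $\mathrm{pr}$ for the projection to $W'$.

The Lagrangian submodules of the type of $W$ form a flag variety for $H$, whose only $TN$-fixed point is $W$. The stabilizer of $W$ has Levi subgroup $M=\mathrm{Aut}_{\mathcal O_B}(W')$, a product of general linear groups. Put $N'=N\cap M$ and $\bar N'=\bar N\cap M$. For any of these groups $Q$, let $Q_r$ be the affinoid group of points congruent to $1$ modulo $p^r$.

**Weights.** The space $\mathcal W$ parametrizes continuous characters of $T(\mathbb Z_p)$. It is a disjoint union of open polydiscs, indexed by the characters of the torsion subgroup. Each contains an algebraic weight, since a character of a finite subgroup of $T$ extends to $T$.

The group $T(\mathbb Z_p)$ is Zariski dense in $\mathcal T_r:=T(\mathbb Z_p)T_r$. Over any affinoid of $\mathcal W$, the universal character extends to $\mathcal T_r$ for large $r$.

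Until §8 we take $K^p$ sufficiently small. We quote four results.

**(Q1) Compactifications** ([L1], [L2], [L3, Theorems 6.1 and 8.6]). At level $K^pG(\mathbb Z_p)$ there is a smooth projective toroidal compactification $\mathfrak X_0/\mathcal O_L$. The universal abelian scheme $A$ and its dual extend to semi-abelian schemes. Put $\omega=\omega_{A^\vee}$ and $\mathcal L=\det\omega$.

Let $\mathfrak X_n$ be the normalization of $\mathfrak X_0$ in level $K^pK(n)$. Its reduced boundary $\partial$ is flat over $\mathcal O_L$. The map $\rho:\mathfrak X_n\to\mathfrak X_n^*$ to the minimal compactification satisfies
$$\rho_*\mathcal O=\mathcal O,\qquad R^q\rho_*\mathcal O(-\partial)=0\quad(q>0).$$
A power of $\mathcal L$ is the pullback of an ample bundle on $\mathfrak X_n^*$.

**(Q2) The $\mu$-ordinary locus** ([We], [Mo, §1 and 2.1.9]). This locus is dense in the special fibre of $\mathfrak X_0$. The slope filtration of a $\mu$-ordinary $p$-divisible group with $\mathcal O_B$-action lifts uniquely to each deformation $\mathcal H$. For each embedding $\tau$ of the centre of $\mathcal O_B$, it has a step $\mathcal H'$ with $\omega_{\mathcal H'^D,\tau}=0$ and $\mathrm{Lie}(\mathcal H/\mathcal H')_\tau=0$.

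**(Q3) The Hodge–Tate map** (Fargues; [SW, Theorem B]). Let $C/\mathbb Q_p$ be complete and algebraically closed. For a $p$-divisible group $\mathcal H/\mathcal O_C$, the sequence
$$0\to \mathrm{Lie}\,\mathcal H\otimes C(1)\to T_p\mathcal H\otimes C\to\omega_{\mathcal H^D}\otimes C\to0$$
is exact and compatible with duality. The functor sending $\mathcal H$ to $T_p\mathcal H$ with this filtration is fully faithful.

**(Q4) The eigenvariety machine** ([Bu, §5], [Ch, §6]). Let $\mathcal U=\mathrm{Sp}\,R$ be a finite disjoint union of closed polydiscs. Let a commutative algebra $\mathbb T'$ act on a direct summand $\mathcal S$ of an orthonormalizable Banach $R$-module, with $u\in\mathbb T'$ acting compactly. Then there is a rigid space $\mathcal E_{\mathcal U}$ with the following properties.

* It is finite over $\mathcal U\times\mathbb G_m$ through $(w,u)$. Its points over $\kappa$ are the eigensystems with $u\ne0$ in the fibre $\mathcal S_\kappa$.
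* It is admissibly covered by the spectra of the images of maps $R'\otimes\mathbb T'\to\mathrm{End}_{R'}(P)$. Here $\mathrm{Sp}\,R'\subset\mathcal U$ is a connected open affinoid, and $P$ is a finite projective summand of $\mathcal S\hat\otimes_RR'$, cut out by a limit of polynomials in $u$.
* Every irreducible component has dimension $\dim\mathcal U$ and Zariski open image in $\mathcal U$.

We also use standard rigid geometry: GAGA, extension of bounded functions across nowhere dense analytic subsets of normal spaces, and compactness of restriction to a relatively compact domain.

## 3. A Hasse invariant from the Hodge–Tate matrix

Let $X_n$ be the Berkovich generic fibre of $\mathfrak X_n$. Put $X_\infty=\varprojlim X_n$, regarded only as a compact topological space. We represent its points over complete algebraically closed fields $C$. Call a point *generic* if it specializes to a generic point of the special fibre of $\mathfrak X_0$.

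Since $\mathfrak X_n$ is normal and finite over $\mathfrak X_0$, the maximum principle takes the following form.

> **(MP)** Let $\mathfrak U$ be an affine open of the $p$-adic completion of $\mathfrak X_n$. An analytic function on its generic fibre attains its maximum at the image of a generic point. If this maximum is at most $1$, the function lies in $\mathcal O(\mathfrak U)$.

An element $v\in\Lambda/p^n$ defines a character of $A^\vee[p^n]$ over the function fields of $\mathfrak X_n$. Over the henselization at a point of characteristic $p$, let $\mathcal G_n$ be the finite part of $A^\vee[p^n]$. The character gives a rational section of the finite scheme $\mathcal G_n^D$, which extends by normality. So the character is regular near the zero section, and its differential is a global section $h(v)$ of $\omega/p^n$.

In the limit, each $x\in X_\infty$ carries an $\mathcal O_B$-linear map $h_x:\Lambda\to\omega_x$, where $\omega_x$ is a free $\mathcal O_C$-module. We extend it $C$-linearly. It satisfies $h_{x\gamma}=h_x\gamma$ for $\gamma\in G(\mathbb Z_p)$.

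At each level $n$, fix a finite affine formal cover $(\mathfrak U_i)$ trivializing $\omega$, and $\mathcal O_B$-linear lifts $h_i$ of $h \bmod p^n$. Then $h_x\equiv h_i(x)\pmod{p^n}$. Thus $h$ is locally uniformly approximated by analytic maps, and in particular is continuous.

**Lemma 1.**

1. *Each $h_x$ is the Hodge–Tate map of a $p$-divisible group $\mathcal H_x/\mathcal O_C$ with Tate module $\Lambda$. There is an integer $b$ with $p^b\omega_x\subset h_x(\Lambda\otimes\mathcal O_C)$ for all $x$.*
2. *The kernel of $h_x$ is a Lagrangian of the type of $W$. If $x$ is generic, it lies in the orbit $G(\mathbb Z_p)W$.*

*Proof.* The map $\Lambda/p^n\to\mathcal G_n^D$ is generically onto. It is therefore onto after inverting $p$, where both groups are finite étale. At $x$ the $\mathcal G_n$ form a $p$-divisible group $\mathcal G$, and $h_x$ is the composite $\Lambda\twoheadrightarrow T_p\mathcal G^D\to\omega_{\mathcal G}$. Split the surjection, and let $\mathcal H_x$ be the product of $\mathcal G^D$ with a power of $\mu_{p^\infty}$. By (Q3), $h_x$ has full rank. Compactness of $X_\infty$ gives $b$.

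The kernel is Lagrangian exactly when $h_xh_x^\vee=0$. This holds at generic points by duality. It then holds everywhere, by (MP) applied to the $h_i$ with $n\to\infty$. The type of the kernel is fixed by that of $\omega$.

If $x$ is generic, (Q2) and (Q3) show that each $\tau$-component of $\ker h_x$ is the $\tau$-component of a step of the slope filtration of $\Lambda$. This filtration is $\mathcal O_B$-stable and self-dual, so its stabilizer is a parabolic subgroup over $\mathbb Q_p$. Hence $\ker h_x$ is fixed by a Borel subgroup of $H$ over $\mathbb Q_p$. Such a subgroup is $H(\mathbb Z_p)$-conjugate to $TN$. ∎

Put
$$Z=\{x:\ker h_x=W\},\qquad e_x=h_x|_{W'},\qquad \phi(x)=|\det e_x|,$$
with the determinant computed in integral bases. The set $Z$ contains generic points by Lemma 1. Where $\phi>0$, put $z(x)=e_x^{-1}h_x|_W$, so that $Z=\{z=0\}$.

By (Q3), the groups $\mathcal H_x$ for $x\in Z$ become isomorphic over a common field, compatibly with their Tate modules. So they are all $\mu$-ordinary, and $\phi$ has a constant value $\phi_0>0$ on $Z$.

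**Lemma 2.** *We have $\phi\le\phi_0$ everywhere, and $\{\phi=\phi_0\}\subset Z\,G(\mathbb Z_p)$.*

*Proof.* For $x\in Z$ and $\gamma\in G(\mathbb Z_p)$,
$$\phi(x\gamma)=\phi_0\,|\det(\mathrm{pr}\,\gamma|_{W'})|\le\phi_0 .$$
This covers all generic points, so (MP) gives the inequality everywhere.

For large $n$, the number $\phi_0$ is thus the supremum norm of some $\det e_i$, where $e_i=h_i|_{W'}$. Hence $\phi_0\in p^{\mathbb Q}$. Fix, once and for all, integers $k_0\geq1$ and $a_0\ge0$ with
$$\phi_0^{k_0}=|p|^{a_0},\qquad (p^f-1)\mid k_0 .$$
For $n>a_0$, the sections
$$\sigma_i=p^{-a_0}\det(e_i)^{k_0}$$
are integral by (MP), and they agree modulo $p$. They define a section $\sigma$ of $\mathcal L^{k_0}/p$. The set $\{\phi=\phi_0\}$ is the preimage of the tube of $\{\sigma\neq0\}$.

On $\{\phi=\phi_0\}\cap ZG(\mathbb Z_p)$, the values of $z$ form a compact set $\mathcal K$ of matrices over $L$. Let $\phi(x)=\phi_0$. Apply (MP) on affine opens of $\{\sigma\ne0\}$ and let $n\to\infty$. This gives
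$$|Q(z(x))|\le\sup_{\mathcal K}|Q|$$
for every polynomial $Q$ over $L$.

By the $p$-adic Stone–Weierstrass theorem, evaluation at $z(x)$ extends to a continuous character of $C^0(\mathcal K,L)$. Such a character is evaluation at a point of $\mathcal K$, as one sees on idempotents. So $z(x)\in\mathcal K$, and $x\in ZG(\mathbb Z_p)$. ∎

Let $Z_n$ be the image of $Z$ in $X_n$, and let $J_W$ be the stabilizer of $W$ in $J$. Note that $K(n)=(\tilde T\cap K(n))(H\cap K(n))$. Hence, for $\gamma\in J$, the translate $Z_n\gamma$ equals $Z_n$ if $\gamma\in J_WK(n)$, and is disjoint from $Z_n$ otherwise.

A *frame* at $x$ is an $\mathcal O_B$-linear isomorphism $e:W'\otimes C\to\omega_x\otimes C$.

**Lemma 3.** *Let $n>a_0$. There are a positive multiple $k$ of $k_0$ and a $J_W$-invariant section $E\in H^0(\mathfrak X_n,\mathcal L^k)$ such that $\{|E|=1\}=Z_n$ and the function*
$$\hat E(x,e)=p^{a_0k/k_0}E(x)/\det(e)^k$$
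*satisfies $|\hat E(x,e_x)-1|<1$ above $Z_n$.*

*Proof.* By Lemma 2, $x\mapsto\ker h_x$ maps $\{\phi=\phi_0\}$ continuously to the profinite set $G(\mathbb Z_p)W$. So $Z_n$ is open and closed in the tube of $\{\sigma\ne0\}$. Its characteristic function $\epsilon$ is integral by (MP). For large $m$, the section $\epsilon\sigma^m$ extends to $\mathfrak X_n/p$ and vanishes wherever $\sigma$ does.

The fibres of $\rho$ are geometrically connected, so the Stein factorization of $\rho\bmod p$ is a finite universal homeomorphism onto $\mathfrak X_n^*/p$. A power of our section therefore descends to $\mathfrak X_n^*/p$. By ampleness, a further power lifts to $\mathfrak X_n^*$.

Let $E$ be the product of the finitely many $J_W$-translates of this lift. Translation preserves the required congruence, because above $Z_n$ we have $\det e_{x\gamma}/\det e_x\in\mathcal O_L^\times$, and $p^f-1$ divides $k_0$. ∎

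## 4. Overconvergent forms

### Domains

Let $Y_n\to X_n$ be the analytic bundle of frames modulo $N'$, and put $Y_\infty=\varprojlim Y_n$. By Lemma 1, we can write $e^{-1}h_x=\mathrm{pr}\circ g$ with $g\in H(C)$. This defines a continuous *period* $\pi(x,e)=Ng\in N\backslash H$, with
$$\pi(x\gamma,et)=t^{-1}\pi(x,e)\gamma\qquad(\gamma\in H(\mathbb Z_p),\ t\in T).$$
For $s\ge r\ge1$ define
$$\mathrm{Ig}=\pi^{-1}(NJ)=\{(x\gamma,e_x):x\in Z,\ \gamma\in J\},\qquad \Omega(r,s)=\pi^{-1}(NT_rH_sJ).$$
Since $J$ normalizes $H_s=N_sT_s\bar N_s$, we have
$$NT_rH_sJ=N\cdot\mathcal T_r\cdot\bar N_s\bar N(p\mathbb Z_p).\tag{1}$$

A *domain of level $n$* is the preimage in $Y_\infty$ of a quasi-compact admissible open of $Y_n$. The condition $\pi(x,e)\in NT_rH_s$ reads
$$|z(x)|\le|p|^s,\qquad e\in e_x\bar N'_sT_rN'.\tag{2}$$
For $n\ge s+b$, it is unchanged on replacing $h$ by $h_i$. It then defines the product of a rational subdomain of the generic fibre of $\mathfrak U_i$ with $\bar N'_s\times T_r$. Finitely many $J$-translates of these charts cover $\Omega(r,s)$, which is therefore a domain.

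By (1), $\Omega(s+1,s+1)$ lies in the interior of $\Omega(s,s)$, and these compact sets have intersection $\mathrm{Ig}$. So they form a basis of neighbourhoods of $\mathrm{Ig}$.

### Forms

For a domain $\Omega$ of level $n$, let $\mathcal C(\Omega)$ be the Banach space of analytic functions of level $n$ on $\Omega$ that vanish on $\partial$. Suppose $\Omega$ is stable under $J$ and under $T(\mathbb Z_p)$ acting on frames. For a weight $\kappa$ with values in an affinoid algebra $R$, or in $R=\mathbb C_p$, put
$$S_R(\Omega)=\{g\in\mathcal C(\Omega)^J\hat\otimes_LR:\ g(x,et)=\kappa(t)g(x,e)\text{ for }t\in T(\mathbb Z_p)\}.$$

The Weil pairing identifies $X_n/J$ with $X_I\otimes_LL_n$, where $X_I=X_n/I$ and $L_n=L(\mu_{p^n})$. So raising $n$ only extends scalars in $S_R(\Omega)$. When several domains occur together, we extend scalars to a common such field without further comment.

The space $S_{\mathbb C_p}(\Omega)$ is a direct sum over the embeddings $L_n\to\mathbb C_p$. Fix compatible roots of unity in $\mathbb C_p$, let $S_\kappa(\Omega)$ be the corresponding summand, and set
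$$S_\kappa^\dagger=\varinjlim_s S_\kappa(\Omega(s,s)).$$

For algebraic $\kappa$, let $\mathrm{Ind}(\kappa)$ be the space of regular functions of weight $\kappa$ on $M/N'$, and let $\omega^\kappa$ be the associated vector bundle. (Its label in [H] is $\kappa^\vee$.) Classical cusp forms are the global sections of $\omega^\kappa(-\partial)$, viewed as functions of frames.

**This is the space of [H].** In [H, §§6.2–6.3] one takes the limit, for $v\to0$ and $w\to\infty$, of the homogeneous cuspidal functions on certain opens $\mathcal{IW}_w$. A point of such an open comes from:

* a point $v$-close to the $\mu$-ordinary locus;
* a basis of its $p^n$-torsion adapted to the Iwahori flag and the canonical filtration, so that $h$ factors through $W'$ modulo $p^w$;
* a frame congruent modulo $p^w$ to the Hodge–Tate image of this basis.

The congruences are taken in the lattice spanned by the image of $h$. They imply (2) for $r=s\le w$, so $\mathcal{IW}_w\subset\Omega(s,s)$.

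Conversely, at $x\in Z$ the group $\mathcal H_x$ is $\mu$-ordinary, and its basis is adapted to the slope filtration, which is the canonical filtration. So $\mathcal{IW}_w$ contains every $(x',e)$ with $x'$ near $x$ and $e$ near $e_{x'}$. It is thus a neighbourhood of $\mathrm{Ig}$. The two systems are cofinal and have the same limit.

### Hecke operators

Away from the boundary, $G(\mathbb A_f)$ acts on the tower by quasi-isogenies. These identify the bundles $\omega$, and $h_{xg}=h_xg_p$. For $t\in\tilde T(\mathbb Q_p)$ put
$$(x,e)*t=(xt,\ e\circ t|_{W'}),\qquad\text{so that}\qquad \pi(y*t)=t^{-1}\pi(y)\,t.\tag{3}$$

Let $T^+$ be the monoid of elements $\lambda(p)$, where $\lambda$ is a dominant $\mathbb Q_p$-rational cocharacter of $\tilde T$. On $J$-invariant functions define
$$U_tg(y)=\sum_{\gamma\in N(\mathbb Z_p)/tN(\mathbb Z_p)t^{-1}}g((y\gamma)*t).$$
Then $U_tU_{t'}=U_{tt'}$. Put $\mathcal A(p)=L[T^+]$ and $U=U_t$ for a strictly dominant $t$. Any submonoid containing $t$ would serve equally well.

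A tame double coset $K^pgK^p$ does not change periods, but it acts on roots of unity through $|c(g)|\in\mathbb Z_{(p),>0}^\times$. This group is free abelian, so we may choose a homomorphism $\theta$ from it to $\tilde T(\mathbb Z_p)$ with $c(\theta(a))=a$. We normalize the double coset by composing it with $*\theta(|c(g)|)^{-1}$. All of $\mathbb T$ then acts $L_n$-linearly.

On classical forms these are the usual double coset operators times the scalars dictated by (3). Other normalizations preserving $\mathrm{Ig}$ differ by constants and values of the universal character, which does not affect the Theorem.

**Lemma 4.**

1. *The algebra $\mathbb T$ acts continuously on $S_R(\Omega(r,s))$, compatibly with restrictions. The formula for $U$ defines a map $S_R(\Omega(r,s+1))\to S_R(\Omega(r,s))$.*
2. *If $\kappa$ extends to $\mathcal T_r$, then restriction $S_R(\Omega(r,s))\to S_R(\Omega(s,s))$ is an isomorphism.*
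3. *For such $\kappa\in\mathcal W(\mathbb C_p)$, the spaces $S^\dagger_\kappa$ and $S_{\mathbb C_p}(\Omega(r,r))$ have the same eigensystems with $U\neq0$.*

*Proof.* For $t\in T^+$, the conjugation in (3) maps $\bar N_s$ and $\bar N(p\mathbb Z_p)$ into themselves. For strictly dominant $t$ it maps $\bar N_s$ into $\bar N_{s+1}$. By (1), this proves part 1 away from the boundary.

By the extension theorem for bounded functions, $\mathcal C(\Omega)$ consists of the analytic functions $g$ on $\Omega\smallsetminus\partial$ such that $\{|g|\ge\varepsilon\}$ is compact for all $\varepsilon>0$. Finite correspondences preserve this condition. This finishes part 1.

By Zariski density, an element $g\in S_R(\Omega(s,s))$ is homogeneous under $\mathcal T_s$. On a chart (2), its unique homogeneous extension is $(x,\bar n,t)\mapsto\kappa(t)g(x,\bar n,1)$. These extensions agree on overlaps, because by (1) two points of $\Omega(s,s)$ in one $T$-orbit differ by an element of $\mathcal T_s$. This proves part 2.

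By parts 1 and 2, the transition maps defining $S^\dagger_\kappa$ are, for $s\geq r$, bijective on $\ker(U-\alpha)$ for every $\alpha\ne0$. Finally, $*\tilde T(\mathbb Z_p)$ commutes with $\mathbb T$ and permutes the summands of $S_{\mathbb C_p}(\Omega(r,r))$ transitively. ∎

## 5. Cusp forms form a tensor product

Fix $r\ge1$ and $n\ge r+a_0+3$. Take $E$ from Lemma 3 and put
$$V=\{|E|\ge|p|\}\subset X_n.$$
As $E$ is replaced by its powers, $V$ runs through a basis of neighbourhoods of $Z_n$. Replace $E$ by a power such that:

* (V1) two $J$-translates of $V$ are disjoint whenever those of $Z_n$ are;
* (V2) above $V$ we have $\phi>0$, $|z|\le|p|^r$ and $|\hat E(x,e_x)-1|<1$;
* (V3) $E$ lies in the ideal $(\sigma_i,p^2)$ on each $\mathfrak U_i$;
* (V4) $\mathcal L^k$ comes from a very ample bundle on $\mathfrak X_n^*$, and $H^q(\mathfrak X_n,\mathcal L^{km}(-\partial))=0$ for all $q,m\ge1$.

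Condition (V3) can be met because $E\bmod p$ vanishes wherever $\sigma$ does. Condition (V4) follows from (Q1) and Serre vanishing.

Let $\Gamma$ be the image of $J_W$ in $M$. The Iwahori decomposition gives
$$F:=\Gamma M_rN'/N'=\mathcal N\times\mathcal T_r,\qquad\mathcal N=(J\cap\bar N')\,\bar N'_r .$$
Here $\mathcal N$ is a finite union of residue classes modulo $p^r$ in the affine space $\bar N'$. In particular, polynomials are dense in $\mathcal O(\mathcal N)$. Put
$$\Omega_V=\{(x,e_xm):x\text{ above }V,\ m\in F\},\qquad\Omega=\Omega_VJ.$$

For $\gamma\in J_W$, (V2) gives $e_{x\gamma}\in e_x\Gamma M_r$, so $J_W$ preserves $\Omega_V$. By (V1), $\Omega$ is a finite disjoint union of translates of $\Omega_V$. It is a neighbourhood of $\mathrm{Ig}$, and (V2) gives $\Omega\subset\Omega(r,r)$. We call $\Omega$ a *good domain of radius $r$*.

**Proposition 5.** *The set $\Omega_V$ is a domain of level $n$. With $S_0=H^0(V,\mathcal O(-\partial))$, there is a $T(\mathbb Z_p)$-equivariant isomorphism of Banach spaces*
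$$\iota:S_0\,\hat\otimes_L\,\mathcal O(\mathcal N)\,\hat\otimes_L\,\mathcal O(\mathcal T_r)\xrightarrow{\ \sim\ }\mathcal C(\Omega_V).$$
*For algebraic $\kappa$, it maps $S_0\otimes\mathrm{Ind}(\kappa)$ into $H^0(V,\omega^\kappa(-\partial))$.*

*Proof.* Let $V_i$ be the part of $V$ in the generic fibre of $\mathfrak U_i$. Let $(C^\bullet,d)$ be the Čech complex of $\mathcal O(-\partial)$ for this affinoid cover.

*Step 1: a homotopy whose norm is bounded independently of $n$.* Consider the $p$-adically completed sum
$$K^\bullet=\widehat{\bigoplus_{m\ge1}}\ \check C^\bullet\big((\mathfrak U_i),\mathcal L^{km}(-\partial)\big).$$
It is exact in positive degrees by (V4). By (MP), it is the unit ball of $K^\bullet[1/p]$ for the supremum norm.

The presentation $\mathcal O(V_i)=\mathcal O(\mathfrak U_i)[1/p]\langle X\rangle/(EX-p)$, in which $X$ is a unit, gives an exact sequence
$$0\to K^\bullet[1/p]\xrightarrow{E-p}K^\bullet[1/p]\to C^\bullet\to0,\qquad(g_m)\mapsto\sum_m g_m(p/E)^m.$$
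At each point the Gauss norm of $EX-p$ is at least $|p|$. Since Gauss norms are multiplicative, $\|(E-p)y\|\ge|p|\,\|y\|$.

Norm $C^\bullet$ so that its unit ball $C^{\bullet}_+$ is the image of $K^\bullet$. Let $q\ge1$, and suppose $g\in K^q$ maps to a cocycle. Then $dg=(E-p)y$, where $py$ is a cocycle of $K^{q+1}$. Write $py=dy'$. Now $pg-(E-p)y'$ is a cocycle of $K^q$, hence a coboundary. So $p$ kills $H^q(C_+^\bullet)$.

Closed subspaces of Banach spaces over $L$ have orthogonal complements. Inverting $d$ on complements of the cocycles gives $\eta:C^q\to C^{q-1}$ with
$$\|\eta\|\le|p|^{-1},\qquad d\eta+\eta d=1\quad\text{in degrees }q\ge1.$$

*Step 2: the transition matrices are close to $1$.* Let $B_i=\mathcal O(\mathfrak U_i)\langle p/E\rangle\subset\mathcal O(V_i)$, and define $B_{ij}$ similarly. Multiplication by these rings preserves $C_+^\bullet$.

Write $E=\sigma_ig+p^2g'$ using (V3). Then
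$$\sigma_i\,g\,(p/E)=p\,\big(1-p\,g'\,(p/E)\big).$$
The last factor is a unit of $B_i$, so $p/\sigma_i\in B_i$. By Cramer's rule, $p^{a_0+1}e_i^{-1}$ has entries in $B_i$. Since $e_i\equiv e_j\pmod{p^n}$, we get
$$e_i^{-1}e_j\equiv1\pmod{p^{r+2}B_{ij}}.\tag{4}$$
Likewise $e_i^{-1}e_x\in M_r$ at each point. So $e_i$ identifies the part of $\Omega_V$ above $V_i$ with the preimage of $V_i\times F$, and $\Omega_V$ is a domain of level $n$.

*Step 3: perturbation.* Trivialize over $V_{i_0}\cap\dots\cap V_{i_q}$ by $e_{i_0}$. The Čech complex of $\mathcal O(-\partial)$ on $\Omega_V$ becomes $C^\bullet\hat\otimes\mathcal O(F)$, with a differential $d'=d+\delta$.

Left translation by $1+p^r\xi\in M_r$ acts on $\mathcal O(F)$ by a power series in the coordinates of $\xi$. Its constant term is $1$, and its coefficients are operators of norm at most $1$. So (4) gives $\|\delta\|\le|p|^2$. Thus $\|\eta\delta\|<1$, and $1+\eta\delta$ is invertible.

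We claim that in degree $0$ it maps $\ker d'$ onto $\ker d$. If $d'g=0$, then $(1+\eta\delta)g=g-\eta dg\in\ker d$. Conversely, suppose $d(1+\eta\delta)g=0$. Using $d^2=d'^2=0$, we find
$$d'g=(1-d\eta)\delta g=\eta d\delta g=\eta d\,d'g=-\eta\delta\,d'g,$$
so $d'g=0$. This proves the claim.

Take $\iota=\sum_{j\ge0}(-\eta\delta)^j$. Both $\eta$ and $\delta$ commute with right translation by $T(\mathbb Z_p)$ and preserve $C^\bullet\otimes\mathrm{Ind}(\kappa)$. Hence so does $\iota$. ∎

**Corollary 6.** *Let $\Omega$ be good of radius $r$, and let $\kappa:T(\mathbb Z_p)\to R^\times$ extend to $\mathcal T_r$. There is a continuous $R$-linear projector*
$$\Pi:\mathcal C(\Omega)\hat\otimes_LR\to S_R(\Omega),$$
*compatible with any change of $R$. On functions of weight $\kappa$, it is the average over $J$.*

*Proof.* The map $g\mapsto g(1)\kappa$ projects $\mathcal O(\mathcal T_r)\hat\otimes R$ onto its weight $\kappa$ part, and likewise for functions with values in a Banach space. Transport this map by $\iota$ to each translate of $\Omega_V$. Then average over $J$, which acts through a finite quotient. ∎

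## 6. The eigenvariety: proof of (a) and (b)

Exhaust $\mathcal W$ by affinoids $\mathcal U=\mathrm{Sp}\,R$, each a finite disjoint union of closed polydiscs containing algebraic weights. Fix one, and choose $r$ such that its universal character extends to $\mathcal T_r$.

Choose successively a good domain $\Omega$ of radius $r$, an integer $s\geq r$, a good domain $\Omega'$ of radius $s+1$, and an integer $s'>s$, so that
$$\Omega(r,r)\supset\Omega\supset\Omega(s,s)\supset\Omega(s+1,s+1)\supset\Omega'\supset\Omega(s',s').$$
Put $\nu=s'-r$ and $\mathcal S=S_R(\Omega)$. By Corollary 6, $\mathcal S$ is a direct summand of an orthonormalizable module, and its fibre at $\kappa$ is the space $S_{\mathbb C_p}(\Omega)$ of weight $\kappa$.

Let $\alpha:S_R(\Omega(r,r))\to\mathcal S$ be restriction. Lemma 4 gives a map
$$\beta:\mathcal S\to S_R(\Omega')\to S_R(\Omega(s',s'))\cong S_R(\Omega(r,s'))\xrightarrow{U^\nu}S_R(\Omega(r,r))$$
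with $\beta\alpha=U^\nu$.

Since $\Omega'$ lies in the interior of $\Omega$, restriction $\mathcal C(\Omega)\to\mathcal C(\Omega')$ is compact. The first arrow of $\beta$ is obtained by tensoring it with $R$ and applying the projector $\Pi$ of $\Omega'$. Hence $u=\alpha\beta$ is a compact operator on $\mathcal S$.

Let $\mathbb T'$ be the ideal $U^\nu\mathbb T$ with a unit adjoined. Let $U^\nu a$ act on $\mathcal S$ as $\alpha a\beta$. This is well defined because $U$ is not a zero divisor, and multiplicative because $\beta\alpha=U^\nu$. Moreover $\mathbb T'[1/U^\nu]=\mathbb T[1/U]$.

Apply (Q4) to $(\mathcal S,\mathbb T',u)$, and give $\mathcal E_{\mathcal U}$ its reduced structure. Since $u$ is invertible on it, we obtain $\mathbb T\to\mathcal O(\mathcal E_{\mathcal U})$.

In each weight $\kappa$, the maps $\alpha$ and $\beta$ are $\mathbb T'$-linear, and both composites are the action of $U^\nu$. So they match the eigensystems with $U\ne0$. By Lemma 4(3), these are the eigensystems in $S^\dagger_\kappa$. This proves (a) over $\mathcal U$. Local finiteness and (b) are part of (Q4).

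It remains to glue. The map $(w,U):\mathcal E_{\mathcal U}\to\mathcal U\times\mathbb G_m$ is finite, because $(w,U^\nu)$ is. Over an open affinoid $\mathrm{Sp}\,R''$ of the target, its algebra is a reduced quotient of $R''\otimes\mathbb T$. The kernel therefore consists of the elements vanishing at all the eigensystems in (a) lying over $\mathrm{Sp}\,R''$. This description involves none of our choices, so the $\mathcal E_{\mathcal U}$ glue to the required space $\mathcal E$. ∎

## 7. Classical points: proof of (c)

Call an algebraic weight *very dominant* if its pairings with the simple coroots of $M$ exceed a given bound. For any bound, such weights are Zariski dense in every connected open affinoid of $\mathcal W$ containing an algebraic weight $\kappa_0$. Indeed, the derivative of a character is a local coordinate on the smooth space $\mathcal W$. In this coordinate, the closure of the very dominant weights contains $\kappa_0+p^jX^*(T)\otimes\mathbb Z_p$ for large $j$.

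By (Q4), every irreducible component of $\mathcal E_{\mathcal U}$ therefore has a point of algebraic weight. Take a chart $(R',P)$ of (Q4) containing such a point. Call an algebraic weight $\kappa\in\mathrm{Sp}\,R'$ *classical for $P$* if $P_\kappa$ consists of restrictions of classical cusp forms of level $K^pI$.

The algebra of the chart is finite and torsion-free over $R'$, so each of its irreducible components surjects onto $\mathrm{Sp}\,R'$. The preimage of a Zariski dense set of weights is thus Zariski dense in the chart. So (c) follows from the next proposition.

**Proposition 7.** *Every sufficiently dominant algebraic weight in $\mathrm{Sp}\,R'$ is a limit of weights that are classical for $P$.*

*Proof.* Compose $\Pi$ with the projector onto $P$ to get
$$\Phi:\mathcal C(\Omega)\hat\otimes R'\to P.$$
We first record:

> $(*)$ If $g$ is a classical cusp form of weight $\kappa$ on $X_n$, then $\Phi_\kappa(g)$ is classical of level $K^pI$.

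Indeed, $\Pi_\kappa(g)$ is the average of $g$ over $J$. Classical forms of level $K^pI$ give a finite-dimensional $u$-stable subspace of $\mathcal S_\kappa$. Any limit of polynomials in $u$ preserves this subspace.

*Approximation along the fibres.* Regard $\mathcal C(\Omega_V)$ as a subspace of $\mathcal C(\Omega)$, extending by zero. Let $\kappa^{\rm un}$ be the universal character. By Proposition 5 and the density of polynomials in $\mathcal O(\mathcal N)$, the elements
$$\Phi\big(\iota(y\otimes Q\otimes\kappa^{\rm un})\big),\qquad y\in S_0,\quad Q\in L[\bar N'],$$
generate a dense submodule of $P$. Submodules of $P$ are closed, so finitely many of these elements generate $P$.

The complement of the big cell $\bar N'\times T$ in $M/N'$ is defined by the product of the leading principal minors. On this cell, a very dominant $\kappa$ is a product of high powers of these minors, times a character of $M$. So, for a suitable bound, $\kappa$ clears the poles of the finitely many polynomials $Q$ just chosen. That is, $Q\otimes\kappa\in\mathrm{Ind}(\kappa)$. Fix such a $\kappa\in \mathrm{Sp}\,R'$. Proposition 5 gives
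$$\Phi_\kappa\big(H^0(V,\omega^\kappa(-\partial))\big)=P_\kappa.\tag{5}$$

*Approximation along the base.* By (V4), $V$ is the preimage under $\rho$ of a Weierstrass affinoid in the affine variety $\{E\ne0\}$ of the minimal compactification. Apply GAGA to the coherent sheaf $\rho_*(\omega^\kappa(-\partial))$. It follows that the quotients $g/\hat E^m$, with $g$ a classical cusp form on $X_n$, are dense in $H^0(V,\omega^\kappa(-\partial))$.

Let $\chi=\det^{-k}$ be the weight of $\hat E$. Since $P_\kappa$ is finite-dimensional, (5) yields an integer $m$ and classical cusp forms $g_1,\dots,g_l$ of weight $\kappa\chi^m$ such that the elements
$$\Phi_\kappa\big(1_{\Omega_V}\,g_i\hat E^{-m}\big)$$
form a basis of $P_\kappa$.

*Removing the denominator.* On $\Omega_V$ we have $|\hat E-1|<1$, by (V2) and because $p^f-1$ divides $k$. Any other point of $\Omega$ has the form $(x\gamma,e)$, with $(x,e)\in\Omega_V$ and $x\gamma$ not above $V$. There
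$$|\hat E(x\gamma,e)|=|E(x\gamma)|/|E(x)|<1.$$
By compactness, $\hat E^{p^j}\to1_{\Omega_V}$ uniformly on $\Omega$. Consequently
$$\kappa_j:=\kappa\chi^{p^j}\to\kappa\ \text{ in }\mathcal W,\qquad g_i\hat E^{p^j-m}\to1_{\Omega_V}\,g_i\hat E^{-m}\ \text{ in }\mathcal C(\Omega).$$

Trivialize $P$ near $\kappa$. Then $\Phi_{\kappa'}(g)$ is jointly continuous in $\kappa'$ and $g$, and being a basis is an open condition. So for large $j$, the elements $\Phi_{\kappa_j}(g_i\hat E^{p^j-m})$ form a basis of $P_{\kappa_j}$.

Once $p^j\ge m$, each $g_i\hat E^{p^j-m}$ is a classical cusp form of weight $\kappa_j$. By $(*)$, the weight $\kappa_j$ is classical for $P$. ∎

## 8. Arbitrary tame level

For general $K^p$, choose a sufficiently small open normal subgroup $K'$ and work at level $K'$. The finite group $K^p/K'$ preserves periods, so it acts on each $S_R(\Omega(r,s))$ as in Lemma 4. Forms of level $K^p$ are the image of the averaging idempotent $\varepsilon$, and $\mathbb T$ acts on this image.

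In §6, restrict $\alpha$ to $\varepsilon S_R(\Omega(r,r))$ and replace $\beta$ by $\varepsilon\beta$. We still have $\beta\alpha=U^\nu$, the operator $\alpha\beta$ is still compact, and $\beta$ sends classical forms to classical forms of level $K^pI$. Sections 6 and 7 therefore apply unchanged. This completes the proof of the Theorem. ∎
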